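\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]
 {\renewcommand{\reptitle}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathrm H}
\newcommand{\gP}{\gamma^{\mathcal P}}
\newcommand{\tr}[1]{^{\langle #1\rangle}}
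\newcommand{\oK}{\overline K}
\newcommand{\oF}{\overline F}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\IA}{IA}

\begin{document}

\title{Lower central series and non-split extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the splitting hypothesis from the theorem of Falk and Randell,
and from its rational, $q$-torsion and $p$-restricted versions due to
Darn\'e and Suciu. For an arbitrary extension of groups, we compute the
trace on the kernel of each of these series, and we give a necessary and
sufficient condition for the associated graded Lie rings to form an exact
sequence. The obstructions lie in groups attached to the quotient, which
are governed by the second and third homology of its nilpotent quotients.
All of these obstructions occur.

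We then characterize the quotients, and also the kernels, for which
exactness on first homology implies exactness in every degree. The
quotients include right-angled Artin groups, orientable surface groups
and pure braid groups. As an application of the residual side of the
theory, we show that the pure braid groups of the projective plane are
residually finite $2$-groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H\inj G\surj K$ be an extension of groups. Falk and
Randell~\cite{FR} proved that if it splits and $K$ acts trivially on
$H^{\ab}$, then the graded Lie rings of the three lower central series
form an exact sequence. Darn\'e and Suciu~\cite{DS} extended this to
several variants of the lower central series, and described these series
for every semi-direct product. The purpose of this paper is to treat
extensions that need not split, and to determine exactly what replaces
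the splitting.

\subsection*{Four types of series}
We consider all the series for which the decomposition theorem
of~\cite{DS} is established. Each is the smallest $N$-series
$\gP_*(G)$ with some property $\PP$, and comes with a coefficient
ring~$\Lambda$. They are the lower central series ($\Lambda=\Z$), its
$\pi$-free version for a set of primes $\pi$ ($\Lambda=\Z[\pi^{-1}]$,
which includes $\Q$), the $q$-torsion series ($\Lambda=\Z/q$), and the
$p$-restricted series of Zassenhaus ($\Lambda=\F_p$).

We call the extension \emph{$\PP$-exact} if
$H\cap\gP_n(G)=\gP_n(H)$ for all $n$. This amounts to the exactness of
\[
0\to\gr^\PP(H)\otimes\Lambda\to\gr^\PP(G)\otimes\Lambda
\to\gr^\PP(K)\otimes\Lambda\to0 .
\]
An obvious necessary condition is the injectivity of
$\HH_1(H;\Lambda)\to\HH_1(G;\Lambda)$. The theorem of~\cite{DS} says that
it is sufficient for split extensions. It also says that, whatever the
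monodromy, a split extension satisfies
$H\cap\gP_*(G)=\gamma_*^G(H)^\PP$, the $\PP$-envelope of the relative
lower central series.

\subsection*{Obstruction groups}
To a group $K=F/R$, with $F$ free, we attach $\Lambda$-modules $\OO_n(K)$
that depend functorially on $K$. For the ordinary lower central series,
\[
\OO_n(K)=(R\cap\gamma_{n+1}F)\big/[F,R\cap\gamma_nF].
\]
In every type, $\OO_1(K)=\HH_2(K;\Lambda)$.

\subsection*{Main results}
Our first theorem applies to every extension.

\begin{reptheorem}{thm:main}
Let $\sigma\colon F\to G$ lift the projection $F\surj K$. Then:
\begin{enumerate}
\item $H\cap\gP_n(G)=\gamma_n^G(H)^\PP\cdot\sigma(R\cap\gP_nF)$, where in
the $\pi$-free case one takes the $\pi$-isolator of the right-hand side;
\item $H\cap\gP_*(G)=\gamma_*^G(H)^\PP$ if and only if all the maps
$\OO_n(G)\to\OO_n(K)$ are onto;
\item the extension is $\PP$-exact if and only if these maps are onto and
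$K$ acts trivially on $\HH_1(H;\Lambda)$.
\end{enumerate}
\end{reptheorem}

A splitting makes these maps onto, so the theorem contains those
of~\cite{FR,DS} for these series. No smaller obstruction group would do:
for every $K$ and $n$, some extension of $K$ is exact below degree $n$ and
has the whole of $\OO_n(K)$ as its defect in degree $n$
(Theorem~\ref{thm:realize}).

The best statement one could hope for is that injectivity on $\HH_1$
always suffices. This is false, and we determine precisely when it is
true. Write $\oK_n=K/\gP_n(K)$.

\begin{reptheorem}{thm:quotients}
For any group $K$, the following are equivalent:
\begin{enumerate}
\item every extension $H\inj G\surj K$ that is injective on
$\HH_1(-;\Lambda)$ is $\PP$-exact;
\item $\OO_n(K)=0$ for all $n\ge2$;
\item $\gr^\PP(K)\otimes\Lambda$ is quadratic, the map
$\HH_2(K;\Lambda)\to\HH_2(\oK_n;\Lambda)$ is injective for large $n$, and
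the cokernels of $\HH_3(K;\Lambda)\to\HH_3(\oK_n;\Lambda)$ form a
pro-trivial tower.
\end{enumerate}
\end{reptheorem}

There is no finiteness or torsion hypothesis here. For finitely presented
groups and $\Lambda\neq\Q$, the homological conditions become a comparison
with pro-$p$ completions (Corollary~\ref{cor:fp}). It follows that
right-angled Artin groups, orientable surface groups and groups of
fiber-type arrangements satisfy (1) in all four types. The condition on
$\HH_3$ cannot be omitted, even for $1$-formal groups
(Example~\ref{ex:KT}). The corresponding question for a fixed kernel is
answered in Theorem~\ref{thm:kernels}.

\subsection*{Residual properties and braids}
The residual theorem of~\cite{DS} for unipotent actions also extends to
non-split extensions, provided that $H$ is centerless or that $\OO_n(K)$
vanishes for large $n$ (Theorem~\ref{thm:residual}). We deduce that the
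pure braid groups of the projective plane are residually finite
$2$-groups. This question was raised in~\cite{BG} and is recorded as open
in~\cite[\S8]{DS}.

\subsection*{Outline of the paper}
In \S\ref{sec:basic} we fix notation and state what we use
from~\cite{DS}. The groups $\OO_n$ are introduced in \S\ref{sec:obs},
which contains the general theorem. The extensions showing its sharpness
are built in \S\ref{sec:real}. In \S\ref{sec:hom} we compute $\OO_n$
homologically and classify the quotients. Residual properties and braids
are the subject of \S\ref{sec:res}.

\section{Basic notions}\label{sec:basic}

\subsection{Types of series}
We write $[x,y]=xyx^{-1}y^{-1}$, and $A^e$ for the subgroup generated by
the $e$-th powers of elements of $A$. An \emph{$N$-series} on $G=G_1$ is a
descending filtration $G_*$ with $[G_i,G_j]\subseteq G_{i+j}$. Throughout,
\emph{$\PP$-series} means an $N$-series of one of the following types:
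\begin{itemize}
\item[$(\Z)$] no further condition, and $\Lambda=\Z$;
\item[$(\pi)$] each $G_i/G_{i+1}$ has no $\pi$-torsion, and
$\Lambda=\Z[\pi^{-1}]$;
\item[$(q)$] $G_i^q\subseteq G_{i+1}$ for an integer $q\ge2$, and
$\Lambda=\Z/q$;
\item[{$[p]$}] $G_i^p\subseteq G_{pi}$ for a prime $p$, and
$\Lambda=\F_p$.
\end{itemize}
Intersections and inverse images of $\PP$-series are $\PP$-series. Hence
an $N$-series $G_*$ lies in a smallest $\PP$-series $G_*^\PP$, its
\emph{envelope}. The envelope of the lower central series $\gamma_*(G)$ is
$\gP_*(G)$, with associated graded $\gr^\PP(G)$.

We call the types $(\Z)$, $(q)$ and $[p]$ \emph{verbal}. In these types
the image of a $\PP$-series is a $\PP$-series, so surjections carry
$\gP_n$ onto $\gP_n$.

\subsection{Results from the split case}
The following facts are in \cite[\S\S1--6]{DS}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1}
Let $G$ act on $H$, and let $H_*$ be a $\PP$-series on $H$ with
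$[G,H_i]\subseteq H_{i+1}$. Then $[\gP_j(G),H_i]\subseteq H_{i+j}$, and
$H_*\rtimes\gP_*(G)$ is a $\PP$-series. In types $(\Z)$ and $(q)$, the
inclusion remains valid if $H_*$ is only assumed central instead of being
an $N$-series.
\item\label{F2}
An automorphism that preserves an $N$-series $H_*$ and is trivial on
$\gr(H_*)$ has the same properties with respect to $H_*^\PP$. An
automorphism that is trivial on $\HH_1(H;\Lambda)$ is trivial on
$\gr^\PP(H)$.
\item\label{F3}
In type $(\pi)$, the group $H_n^\PP$ is the $\pi$-isolator of $H_n$ (the
set of elements having a power in $H_n$ whose exponent is a product of
primes in $\pi$), and
$\gr(H_*)\otimes\Lambda\cong\gr(H_*^\PP)\otimes\Lambda$.
\item\label{F4}
In types $(q)$ and $[p]$, taking powers induces natural operations
$\gr_i\to\gr_{i+1}$, resp.\ $\gr_i\to\gr_{pi}$, for every $\PP$-series.
Moreover $\gP_n(G)=\prod_{i\le n}\gamma_i(G)^{e_i}$, where $e_i=q^{n-i}$,
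resp.\ $e_i$ is the least power of $p$ with $ie_i\ge n$. In type $(q)$ we
also have $\gP_{n+1}=(\gP_n)^q[G,\gP_n]$.
\end{enumerate}
By \ref{F4}, the series of type $[p]$ and of type $(q)$ with $q=p$ are
cofinal.

\subsection{Series on a normal subgroup}
Let $H\lhd G$. A \emph{$G$-series} on $H$ is a $\PP$-series $N_*$ on $H$
with $[G,N_i]\subseteq N_{i+1}$. Put $\gamma_1^G(H)=H$ and
$\gamma_{i+1}^G(H)=[G,\gamma_i^G(H)]$. By \ref{F2}, the smallest
$G$-series on $H$ is $\gamma_*^G(H)^\PP$. It equals $\gP_*(H)$ if and only
if $G$ acts trivially on $\HH_1(H;\Lambda)$.

\begin{lemma}\label{lem:compare}
Let $N_*$ be a $G$-series on $H$, and let $\alpha,\beta\colon E\to G$ be
morphisms that agree modulo $H$. Then $\alpha(x)\beta(x)^{-1}\in N_n$ for
all $x\in\gP_n(E)$.
\end{lemma}

\begin{proof}
The map $x\mapsto(\alpha(x)\beta(x)^{-1},\beta(x))$ is a morphism
$E\to H\rtimes G$. By \ref{F1}, it sends $\gP_*(E)$ into
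$N_*\rtimes\gP_*(G)$.
\end{proof}

\begin{definition}
An extension $H\inj G\surj K$ is \emph{exact through degree $n$} if
$H\cap\gP_i(G)=\gP_i(H)$ for $i\le n+1$. It is \emph{$\PP$-exact} if this
holds for all $n$.
\end{definition}

By induction on $n$, exactness through degree $n$ is equivalent to the
injectivity of $\gr_i^\PP(H)\to\gr_i^\PP(G)$ for $i\le n$. It is therefore
equivalent to the exactness, in degrees at most $n$, of the sequence in
the introduction; in type $(\pi)$ this uses \ref{F3}. For $n=1$, it is the
injectivity of $\HH_1(H;\Lambda)\to\HH_1(G;\Lambda)$.

\section{Obstruction groups}\label{sec:obs}

\subsection{The induced filtration}
For $H\lhd G$, we put $H_n=H\cap\gP_n(G)$; this is a $G$-series. Let
$H\tr n_*$ be the smallest $G$-series on $H$ whose $i$-th term contains
$H_i$ for all $i\le n$. It is contained in $H_*$ and agrees with it in
degrees at most $n$, and $H\tr1_*=\gamma_*^G(H)^\PP$. We set
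\[
H_n^+=H\tr n_{n+1},\qquad Q_n(G,H)=(H_{n+1}/H_n^+)\otimes\Lambda .
\]

\begin{lemma}\label{lem:plus}
\begin{enumerate}
\item In types $(\Z)$, $(q)$ and $[p]$, the group $H_n^+$ equals,
respectively,
\[
[G,H_n],\qquad [G,H_n]H_n^q,\qquad
[G,H_n]\,H_{\lceil(n+1)/p\rceil}^p\prod_{i+j=n+1}[H_i,H_j].
\]
\item In type $(\pi)$, the module $Q_n(G,H)$ is obtained from its
counterpart of type $(\Z)$ by tensoring with $\Lambda$.
\item For $n\ge d$, we have $H_i=H\tr d_i$ for all $i\le n+1$ if and only
if $Q_i(G,H)=0$ for $d\le i\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The displayed group $N$ lies in $H_n^+$. For the converse, it suffices
that $H_1\supseteq\dots\supseteq H_n\supseteq N\supseteq N\supseteq\cdots$
be a $G$-series. The only point that is not immediate is the inclusion
$[H_i,H_j]\subseteq N$ for $i+j=n+1$, in types $(\Z)$ and $(q)$. Since
$H_i\subseteq\gP_i(G)$, it follows from the last sentence of \ref{F1}.

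(2) Let $S_*=H\cap\gamma_*(G)$, and form $S\tr n_*$ in type $(\Z)$. By
\ref{F3} we have $H_*=S_*^\PP$. The envelope of $S\tr n_*$ is a $G$-series
by \ref{F2}, so it has the minimality property defining $H\tr n_*$. Thus
$H_{n+1}$ and $H_n^+$ are the $\pi$-isolators in $H$ of $S_{n+1}$ and
$S_n^+$. The map $S_{n+1}/S_n^+\to H_{n+1}/H_n^+$ therefore has
$\pi$-torsion kernel and cokernel.

(3) The abelian group $H_{i+1}/H_i^+$ is a $\Lambda$-module in the verbal
types, and has no $\pi$-torsion in type $(\pi)$. So $Q_i(G,H)=0$ means
that $H_{i+1}=H_i^+$. If $H\tr d_*$ agrees with $H_*$ up to degree
$i\ge d$, then $H\tr d_*=H\tr i_*$. The claim follows by induction.
\end{proof}

\subsection{The functors $\OO_n$}
A morphism $G\to G'$ sending $H$ into $H'$ pulls $G'$-series back to
$G$-series, so it induces a map $Q_n(G,H)\to Q_n(G',H')$. By
Lemma~\ref{lem:compare}, applied to the series $(H')\tr n_*$, this map
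depends only on the induced morphism $G/H\to G'/H'$. Morphisms of groups
lift to their free presentations, so the following definition does not
depend on the presentation and is functorial.

\begin{definition}
For $K=F/R$ with $F$ free, and $n\ge1$, we put $\OO_n(K)=Q_n(F,R)$.
\end{definition}

From now on $K=F/R$ denotes a free presentation, $F_n=\gP_n(F)$ and
$R_n=R\cap F_n$. Hopf's formula gives $\OO_1(K)=\HH_2(K;\Lambda)$.

For an extension $H\inj G\surj K$, all lifts $\sigma\colon F\to G$ of the
projection induce the same map $\delta_n\colon\OO_n(K)\to Q_n(G,H)$.

\begin{proposition}\label{prop:seq}
The sequence
$\OO_n(G)\to\OO_n(K)\xrightarrow{\delta_n}Q_n(G,H)\to0$ is exact.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:plus}(2), we may assume that the type is verbal. Choose
the presentation so that $\sigma$ is onto, with kernel $S\subseteq R$.
Then $\sigma(R_i)=H_i$ for all $i$, and $\sigma(R_n^+)=H_n^+$ by
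Lemma~\ref{lem:plus}(1). So $\delta_n$ is onto, and its kernel is
\[
(R_{n+1}\cap SR_n^+)/R_n^+=(S\cap F_{n+1})R_n^+/R_n^+ .
\]
This is the image of $\OO_n(G)=Q_n(F,S)$.
\end{proof}

\subsection{Arbitrary extensions}

\begin{theorem}\label{thm:main}
Let $H\inj G\surj K$ be an extension, let $\sigma\colon F\to G$ lift
$F\surj K$, and let $n\ge1$.
\begin{enumerate}
\item In the verbal types, $H_n=\gamma_n^G(H)^\PP\cdot\sigma(R_n)$. In
type $(\pi)$, the group $H_n$ is the $\pi$-isolator in $H$ of this
product.
\item We have $H_i=\gamma_i^G(H)^\PP$ for all $i\le n+1$ if and only if
$\OO_i(G)\to\OO_i(K)$ is onto for all $i\le n$.
\item The extension is exact through degree $n$ if and only if these maps
are onto and $K$ acts trivially on $\HH_1(H;\Lambda)$.
\end{enumerate}
If the action on $\HH_1(H;\Lambda)$ is trivial and the extension is exact
through degree $n-1$, then
\begin{equation}\label{eq:defect}
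\ker\big(\gr_n^\PP(H)\to\gr_n^\PP(G)\big)\otimes\Lambda=Q_n(G,H)
\cong\operatorname{coker}\big(\OO_n(G)\to\OO_n(K)\big).
\end{equation}
\end{theorem}

\begin{proof}
(1) The product lies in $H_n$. For the converse in a verbal type, choose a
surjection $\tau\colon F'\surj G$ with $F'$ free, and a morphism
$\rho\colon F'\to F$ such that $\sigma\rho$ and $\tau$ agree modulo $H$.
Write $h\in H_n$ as $\tau(x)$ with $x\in\gP_n(F')$. Then $\rho(x)\in R_n$,
and $h\cdot\sigma\rho(x)^{-1}\in\gamma_n^G(H)^\PP$ by
Lemma~\ref{lem:compare}. Type $(\pi)$ follows from type $(\Z)$ by taking
isolators.

(2) Combine Proposition~\ref{prop:seq} with Lemma~\ref{lem:plus}(3) for
$d=1$.

(3) Exactness through degree $1$ gives $[G,H]\subseteq H_2=\gP_2(H)$, so
the action is trivial. When the action is trivial we have
$\gamma_*^G(H)^\PP=\gP_*(H)$, and (2) applies.

Under the last hypothesis, $H\tr n_*=\gP_*(H)$. The kernel in
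\eqref{eq:defect} is then $H_{n+1}/\gP_{n+1}(H)=H_{n+1}/H_n^+$.
\end{proof}

If the extension splits, the maps $\OO_i(G)\to\OO_i(K)$ are onto by
functoriality. We recover
$\gP_*(H\rtimes K)=\gamma_*^G(H)^\PP\rtimes\gP_*(K)$ and the other
assertions of the decomposition theorem of~\cite{DS}.
Proposition~\ref{prop:seq} and Lemma~\ref{lem:plus}(3) also give the
following analogue of the Artin--Rees lemma.

\begin{corollary}\label{cor:AR}
Suppose that $\OO_n(K)=0$ for all $n\ge d$. Then every extension
$H\inj G\surj K$ satisfies $H_*=H\tr d_*$. If $d\ge2$ and the extension is
exact through degree $d-1$, then it is $\PP$-exact.
\end{corollary}

\subsection{A guide to the literature}
Other results on split extensions are found in~\cite{BG,GP,LMW}.
Extensions that are exact on $\HH_1$ are studied by Suciu~\cite{Su}, whose
statement on graded Lie rings assumes a splitting and an abelian quotient.
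For $n=1$, Proposition~\ref{prop:seq} is part of Stallings' five-term
sequence~\cite{St}. In type $(\Z)$, the group $\OO_n(K)$ is a quotient of
the Baer invariant $R_{n+1}/\gamma_{n+1}^F(R)$, and
Theorem~\ref{thm:main}(2) is a variant of the classical exact sequence of
Baer invariants, which goes back to Fr\"ohlich~\cite{Fr}.
Corollary~\ref{cor:AR} is modeled on the bound for Artin--Rees numbers by
relation type in commutative algebra~\cite{PV}.

\section{Realization of the obstructions}\label{sec:real}

\subsection{Embedding a filtration in a lower central series}
Our construction uses the polynomial sequences of Lazard~\cite{Laz} and
Leibman~\cite{Le}. We prove the properties that we need.

\begin{proposition}\label{prop:embed}
Let $N\lhd E$, and let $N_*$ be an $E$-series on $N$. There are a group
$G\supseteq E$ and a subgroup $H\lhd G$ such that $G=HE$ and $H\cap E=N$,
the action of $G$ on $H^{\ab}$ is trivial, and
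\[
N\cap\gP_k(H)=N_k\quad\text{for all }k\ge1.
\]
If $N$ is finitely generated and some $N_k$ is trivial, then $H$ is
finitely generated and nilpotent.
\end{proposition}

\begin{proof}
Let $E^\Z$ be the group of all maps $\Z\to E$, and let $t$ be the shift.
We work in $E^\Z\rtimes\langle t\rangle$, and identify $E$ with the
constant maps, which commute with $t$. Put $\partial w=[t,w]$, so that
$\partial w(m)=w(m+1)w(m)^{-1}$.

Call a $\PP$-series $V_*$ on a subgroup of $E^\Z$ \emph{admissible} if $t$
normalizes each $V_k$ and $[E,V_k]\subseteq V_{k+1}$. The series
$W_k=N_k^\Z$ is admissible. We claim that if $V_*$ is admissible, then so
is
\[
V_k'=\{v\in V_k\mid\partial v\in V_{k+1}\}.
\]
This is the preimage in $V_k$ of the fixed subgroup of $t$ in
$\gr_k(V_*)$. It is normalized by $t$, and
$V_{k+1}\subseteq V_k'\subseteq V_k$. The fixed part of $\gr(V_*)$ is
stable under brackets and power operations, so $V_*'$ is an $N$-series
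satisfying the required condition on powers. In type $(\pi)$, the group
$V_k'/V_{k+1}'$ has no $\pi$-torsion: it is an extension of a subgroup of
$\gr_k(V_*)$ by $V_{k+1}/V_{k+1}'\cong(t-1)\gr_{k+1}(V_*)$. Finally, for
$e\in E$, the map $\gr_k(V_*)\to\gr_{k+1}(V_*)$ induced by $[e,-]$
commutes with $t$, so $[E,V_k']\subseteq V_{k+1}'$. This proves the claim.

Iterating this operation on $W_*$ and intersecting, we obtain the
admissible series
\[
P_k=\{w\mid\partial^jw\in W_{k+j}\text{ for all }j\ge0\}.
\]
It satisfies $\partial P_k\subseteq P_{k+1}$ and $P_k\cap E=N_k$. Put
$H=P_1\rtimes\langle t\rangle$ and $G=HE$. Then $H\lhd G$ and $H\cap E=N$.
By \ref{F1}, $P_*\rtimes\gP_*\langle t\rangle$ is a $\PP$-series on $H$,
whence $N\cap\gP_k(H)\subseteq N_k$.

The map $\partial\colon P_k\to P_{k+1}$ is onto. Indeed, for
$v\in P_{k+1}$, the recursion $w(0)=1$, $w(m+1)=v(m)w(m)$ defines
$w\in W_{k+1}$ with $\partial w=v$, and this $w$ lies in $P_k$. Hence
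$P_k\subseteq\gamma_k(H)$ for all $k$. This gives
$N_k\subseteq\gP_k(H)$, as well as
$[E,H]\subseteq P_2\subseteq\gamma_2(H)$.

Suppose that $N_{n+1}=1$. Then $P_{n+1}=1$, so $H$ is nilpotent. Every
$w\in P_1$ satisfies $\partial^nw=1$, so it is determined by $n$
consecutive values. Thus $P_1$ embeds in a product of $n$ copies of the
nilpotent group $N$, and is finitely generated if $N$ is.
\end{proof}

\subsection{Every obstruction occurs}

\begin{theorem}\label{thm:realize}
For every group $K$ and every $n\ge1$, there is an extension
$H\inj G\surj K$, with trivial action on $H^{\ab}$ and exact through
degree $n-1$, such that
\[
\ker\big(\gr_n^\PP(H)\to\gr_n^\PP(G)\big)\otimes\Lambda\cong\OO_n(K).
\]
If $K$ is finitely presented, then $H$ can be chosen finitely generated
and nilpotent.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:embed} to $E=F/R_n^+$, with $N_i=R_i/R_n^+$
for $i\le n$ and $N_{n+1}=1$. We get $G/H=K$, and we take for $\sigma$ the
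composite $F\surj E\inj G$. For $i\le n$ we have
$\sigma(R_i)=N_i\subseteq\gP_i(H)$, so the extension is exact through
degree $n-1$ by Theorem~\ref{thm:main}(1). Since
$N\cap\gP_{n+1}(H)=1$, the map $R_{n+1}/R_n^+\to H_{n+1}/\gP_{n+1}(H)$ is
injective. Hence $\delta_n$ is bijective, and \eqref{eq:defect} applies.

For a finite presentation, $R/[F,R]$ is finitely generated. So is each
$\gamma_{i+1}^F(R)/\gamma_{i+2}^F(R)$, being a quotient of
$F^{\ab}\otimes\gamma_i^F(R)/\gamma_{i+1}^F(R)$. Thus
$R/\gamma_{n+1}^F(R)$ is finitely generated, and so is its quotient $N$.
\end{proof}

\begin{example}\label{ex:freenilp}
In type $(\Z)$, let $K=F/\gamma_{m+1}F$ with $F$ of rank two. Then
$\OO_n(K)=\gr_{m+1}(F)\ne0$ for $n\le m$, and $\OO_n(K)=0$ for $n>m$. So
exactness can first fail in any prescribed degree, even for finitely
generated nilpotent $H$ and $K$.
\end{example}

\subsection{Extensions with a given kernel}
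Let $\IA$ be the group of automorphisms of $H$ that are trivial on
$\HH_1(H;\Lambda)$, and let $c\colon H\to\IA$ be given by conjugation.

\begin{theorem}\label{thm:kernels}
For any group $H$, the following are equivalent:
\begin{enumerate}
\item every extension with kernel $H$ that is exact through degree $1$ is
$\PP$-exact;
\item $\gP_2(H)\cap c^{-1}(\gP_n(\IA))=\gP_n(H)$ for all $n\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For an extension as in (1), the map $c$ extends to $G\to\IA$, and
$H_2=\gP_2(H)$. So for $n\ge2$, the group $H_n$ lies in the left-hand side
of (2). Thus (2) implies (1).

Conversely, let $z$ belong to that left-hand side but not to $\gP_n(H)$.
In type $(\pi)$, replacing $z$ by a power, we may assume that
$c(z)\in\gamma_n(\IA)$. In all types we can then write $c(z)=\varphi(w)$,
where $F$ is free, $\varphi\colon F\to\IA$ is a morphism and
$w\in\gP_n(F)$.

We may assume that $w$ is neither trivial nor a proper power. To arrange
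this, adjoin to $F$ two generators $a,b$ killed by $\varphi$, and multiply
$w$ by the commutator $w'=[a,[a,\dots,[a,b]]]$ of length $n$. The product
retracts to $w'$, which is not a proper power because its class belongs to
a basis of the free Lie ring.

Let $R$ be the normal closure of $w$ in $F$, and let $K=F/R$. By Lyndon's
identity theorem~\cite{Ly}, $R^{\ab}$ is the free $\Z K$-module on $w$.
In $H\rtimes F$, the element $u=z^{-1}w$ centralizes $H$, and so does its
normal closure $U$. The projection $U\surj R$ has central kernel
$U\cap H$, and $R$ is free, so $U\cong(U\cap H)\times R$.

Now $U^{\ab}$ is a $\Z K$-module generated by $u$, and the composite
$\Z K\surj U^{\ab}\to R^{\ab}$ is bijective. Hence $U\cap H=1$, and
$G=(H\rtimes F)/U$ is an extension of $K$ by $H$. The natural lift
$\sigma$ sends $w$ to $z$, so $\sigma(R)\subseteq\gP_2(H)$. By
Theorem~\ref{thm:main}(1), the extension is exact through degree $1$. But
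$z\in H_n\setminus\gP_n(H)$, so it is not $\PP$-exact.
\end{proof}

\begin{remark}
Condition (2) holds if $\gr^\PP(H)$ has no center in degrees at least $2$.
Indeed, if $z\in\gP_i(H)$ and $c(z)\in\gP_n(\IA)$ with $n>i$, then the
class of $z$ in degree $i$ is central, by \ref{F1} and \ref{F2}. This
sufficient condition is a well-known argument of Ihara~\cite{Ih}.
\end{remark}

\section{Homological description of the obstructions}\label{sec:hom}

We write $\oK_n=K/\gP_n(K)$ and $\oF_n=F/F_n$. A tower of abelian groups
$\{M_n\}$ is \emph{pro-trivial} if for every $n$ some map $M_N\to M_n$ is
zero.

\subsection{An exact sequence}

\begin{proposition}\label{prop:MV}
Assume that the type is $(\Z)$ or $(q)$, and take homology with
coefficients in a commutative $\Lambda$-algebra $A$. For $n\ge2$ there are
exact sequences, compatible as $n$ varies,
\begin{multline*}
\HH_3(K)\oplus\HH_3(\oF_n)\to\HH_3(\oK_n)\to(R_n/R_n^+)\otimes A\\
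\to\HH_2(K)\oplus\HH_2(\oF_n)\to\HH_2(\oK_n).
\end{multline*}
\end{proposition}

\begin{proof}
Let $Y$ be a wedge of circles with fundamental group $F$. Attach cells of
dimension at least $2$ to obtain classifying spaces $Y'$ of $K$ and $Y''$
of $\oF_n$, and put $X=Y'\cup_YY''$. Then $\pi_1X=\oK_n$. By a theorem of
Brown~\cite{Br}, there is an equivariant isomorphism
$(R\cap F_n)/[R,F_n]\cong\pi_2X$. It sends $r$ to the sphere formed by a
null-homotopy of $r$ in $Y'$ and another in $Y''$.

We have $[R,F_n]\subseteq R_n^+$, by \ref{F1} applied to $R\tr n_*$. By
Lemma~\ref{lem:plus}(1), the module of coinvariants of $\pi_2X\otimes A$
is thus $(R_n/R_n^+)\otimes A$. Since $\HH_1(F)\to\HH_1(\oF_n)$ is
injective, the Mayer--Vietoris sequence gives
$\HH_i(X)=\HH_i(K)\oplus\HH_i(\oF_n)$ for $i=2,3$. It remains to
substitute these identifications in Hopf's exact sequence
\[
\HH_3(X)\to\HH_3(\pi_1X)\to(\pi_2X\otimes A)_{\pi_1X}
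\to\HH_2(X)\to\HH_2(\pi_1X).
\]
Compatibility comes from maps between the spaces $Y''$ that are the
identity on $Y$.
\end{proof}

\begin{theorem}\label{thm:five}
In types $(\Z)$, $(\pi)$ and $(q)$, for every group $K$ and every $n\ge2$,
there is an exact sequence, with coefficients in $\Lambda$,
\[
\HH_3(K)\oplus\HH_3(\oF_n)\to\HH_3(\oK_n)\to\OO_n(K)
\to\HH_2(K)\to\HH_2(\oK_n).
\]
\end{theorem}

\begin{proof}
In types $(\Z)$ and $(q)$, take $A=\Lambda$ above. The group
$\HH_2(\oF_n)$ embeds in $\HH_2(Y'',Y)=F_n/F_{n+1}$, and the sphere
attached to $r$ maps to the class of $r$, up to sign. So the kernel of
$R_n/R_n^+\to\HH_2(\oF_n)$ is $\OO_n(K)$. Restricting to this kernel gives
the required sequence.

In type $(\pi)$, tensor the sequence of type $(\Z)$ with $\Lambda$. The
kernel of $K/\gamma_nK\surj\oK_n$ is a nilpotent $\pi$-torsion group,
hence $\Lambda$-acyclic, and $F_n=\gamma_nF$.
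\end{proof}

\subsection{The tower of obstruction groups}
By Lemma~\ref{lem:plus}, inclusions induce maps
$\OO_{n+1}(K)\to\OO_n(K)$. We study separately when they are onto and when
the resulting tower is pro-trivial.

Let $\mathfrak r=\gr(R_*)\otimes\Lambda$ be the kernel of
$\gr^\PP(F)\otimes\Lambda\surj\gr^\PP(K)\otimes\Lambda$. We say that
$\gr^\PP(K)\otimes\Lambda$ is \emph{quadratic} if $\mathfrak r$ is
generated in degrees $1$ and $2$. In types $(q)$ and $[p]$, this means
generated as an ideal stable under the power operation.

\begin{lemma}\label{lem:quad}
$\gr^\PP(K)\otimes\Lambda$ is quadratic if and only if
$\OO_{n+1}(K)\to\OO_n(K)$ is onto for all $n\ge2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:plus} and \ref{F1}, the part of $\mathfrak r_{n+1}$
generated by lower degrees is spanned by the image of $R_n^+$. The
quotient of $\mathfrak r_{n+1}$ by this part is
$(R_{n+1}/R_n^+R_{n+2})\otimes\Lambda$, which is the cokernel of the map
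in question.
\end{proof}

\begin{lemma}\label{lem:pro}
Let $A$ be $\Lambda$ or a quotient $\F_p$ of $\Lambda$. The tower
$\{\OO_n(K)\otimes A\}$ is pro-trivial if and only if:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\HH_2(K;A)\to\HH_2(\oK_n;A)$ is injective for large $n$, and
\item the cokernels of $\HH_3(K;A)\to\HH_3(\oK_n;A)$ form a pro-trivial
tower.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a theorem of Bousfield and Kan \cite[Ch.~III, \S6 and Ch.~IV]{BK}.
For any free group $F$ and any $i\ge2$, the tower $\{\HH_i(\oF_n;\Lambda)\}$
is pro-trivial in type $(\Z)$, and in type $(q)$ with $q$ prime.

In type $(\Z)$, this extends to all coefficients by the universal
coefficient theorem. For a general $q$, the group $\oF_n$ is the product
of its Sylow subgroups. For $p\mid q$, the Sylow $p$-subgroups form a
tower pro-isomorphic to the tower of type $(p)$, and the other factors are
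$\F_p$-acyclic. So the statement holds with coefficients in $\F_p$, and
then in $\Z/q$ by the long exact sequences of coefficients.

The maps $\OO_{n+1}\to(R_{n+1}/R_{n+1}^+)\otimes\Lambda\to\OO_n$ show that
the towers $\{\OO_n\otimes A\}$ and $\{(R_n/R_n^+)\otimes A\}$ are
pro-isomorphic. In types $(\Z)$ and $(q)$, Proposition~\ref{prop:MV}
therefore exhibits $\{\OO_n\otimes A\}$, as a pro-group, as an extension
of the tower of kernels in (a) by the tower of cokernels in (b). This
proves the lemma in these types. Type $(\pi)$ reduces to type $(\Z)$,
since $\OO_n\otimes A$ and $\HH_*(\oK_n;A)$ are the same in both.

In type $[p]$, Lemma~\ref{lem:plus}(1) gives
$R_N^+\subseteq[F,R_n]R_n^p\subseteq R_n^+$ for $N\ge pn$. So
$\{R_n/R_n^+\}$ is pro-isomorphic to $\{R_n/[F,R_n]R_n^p\}$. Up to
pro-isomorphism, neither this tower nor $\{\oK_n\}$ changes when $\gP_*$
is replaced by a cofinal series. We are thus reduced to type $(q)$ with
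$q=p$.
\end{proof}

\subsection{Extensions with a given quotient}

\begin{theorem}\label{thm:quotients}
For any group $K$, the following are equivalent:
\begin{enumerate}
\item every extension with quotient $K$ that is exact through degree $1$
is $\PP$-exact;
\item $\OO_n(K)=0$ for all $n\ge2$;
\item $\gr^\PP(K)\otimes\Lambda$ is quadratic, and conditions \textup{(a)}
and \textup{(b)} of Lemma~\ref{lem:pro} hold for $A=\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) follows from Corollary~\ref{cor:AR} and
Theorem~\ref{thm:realize}. A tower is zero exactly when it is pro-trivial
and its maps are onto. Hence (2) and (3) are equivalent, by
Lemmas~\ref{lem:quad} and~\ref{lem:pro}.
\end{proof}

We call such a group $K$ a \emph{Falk--Randell group} of the given type.
Let $\widehat K_p$ denote the pro-$p$ completion of $K$.

\begin{corollary}\label{cor:fp}
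Let $K$ be finitely presented, and assume that $\Lambda\ne\Q$. Then $K$ is
a Falk--Randell group if and only if $\gr^\PP(K)\otimes\Lambda$ is
quadratic and, for every prime $p$ not invertible in $\Lambda$, the map
$\HH^i(\widehat K_p;\F_p)\to\HH^i(K;\F_p)$ is onto for $i=2$ and injective
for $i=3$.
\end{corollary}

\begin{proof}
As in the proof of Theorem~\ref{thm:realize}, the nilpotent group
$R/R_n^+$ is finitely generated. So $\OO_n(K)$ is a finitely generated
$\Lambda$-module, and it vanishes if and only if $\OO_n(K)\otimes\F_p=0$
for all $p$ as in the statement. By Lemmas~\ref{lem:quad}
and~\ref{lem:pro}, $K$ is thus a Falk--Randell group if and only if
quadraticity holds, together with (a) and (b) for all these fields $\F_p$.

The groups $\HH_2(K;\F_p)$ and $\HH_3(\oK_n;\F_p)$ are finite. By duality,
(a) and (b) say that $\varinjlim\HH^i(\oK_n;\F_p)\to\HH^i(K;\F_p)$ is onto
for $i=2$ and injective for $i=3$. Finitely generated nilpotent groups
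have the same mod $p$ cohomology as their pro-$p$
completions~\cite[Cor.~1.3]{Lo}, and every finite $p$-quotient of $K$
factors through some $\oK_n$. So the limit is
$\HH^i(\widehat K_p;\F_p)$.
\end{proof}

\subsection{Change of type}

\begin{proposition}\label{prop:transfer}
Let $K$ be a Falk--Randell group of type $(\Z)$ such that the Lie ring
$\gr(K)$ of its lower central series is torsion-free. Then $K$ is a
Falk--Randell group of every type.
\end{proposition}

\begin{proof}
Type $(\pi)$ follows from Lemma~\ref{lem:plus}(2). In types $(q)$ and
$[p]$, put $S_i=R\cap\gamma_iF$, fix $n$, and take $e_i$ as in \ref{F4}.
We claim that $R_n=\prod_{i\le n}S_i^{e_i}$. This suffices. Indeed,
$S_{i+1}=[F,S_i]$ for $i\ge2$ by hypothesis, so the $\PP$-series
$R\tr2_*$ contains $S_*$. By the claim it then contains $R_*$, and
Lemma~\ref{lem:plus}(3) applies.

Put $T_i=\prod_{i\le s\le n}\gamma_s(F)^{e_s}$, so that $T_1=F_n$ and
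$T_n=\gamma_nF$. For $i<n$ and $x,y\in\gamma_iF$, the Hall--Petresco
formula reads
\[
x^{e_i}y^{e_i}=(xy)^{e_i}\prod_{r=2}^{e_i}c_r^{\binom{e_i}{r}},
\qquad c_r\in\gamma_{ri}F .
\]
For every prime $\ell$ we have
$v_\ell\binom{e}{r}\ge v_\ell(e)-v_\ell(r)$, and also
$v_\ell(r)\le r-1$ and $\ell^{v_\ell(r)}\le r$. It follows, in both types,
that $e_{ri}$ divides $\binom{e_i}{r}$ when $ri\le n$. So $x\mapsto x^{e_i}$
is a surjective morphism $\gamma_iF\to T_i/T_{i+1}$. It kills
$\gamma_{i+1}F$, because $e_{i+1}$ divides $e_i$.

An element of $R\cap T_i$ can therefore be written $x^{e_i}y$, with
$x\in\gamma_iF$ and $y\in T_{i+1}\subseteq\gamma_{i+1}F$. The class of $x$
in $\gr_i(K)$ is killed by $e_i$, so it is zero, and we may take
$x\in S_i$. Thus $R\cap T_i=S_i^{e_i}(R\cap T_{i+1})$, which proves the
claim.
\end{proof}

\begin{corollary}\label{cor:examples}
Right-angled Artin groups, fundamental groups of closed orientable
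surfaces, and groups of fiber-type arrangements (in particular, Artin's
pure braid groups) are Falk--Randell groups of every type.
\end{corollary}

\begin{proof}
These groups are finitely presented. Their Lie rings $\gr(K)$ are
torsion-free and quadratic, by~\cite{DK}, \cite{La} and~\cite{FR}
respectively. In the last case $\gr(K)$ is an iterated semi-direct product
of free Lie rings generated in degree $1$. For every $p$, they have the
same mod $p$ cohomology as their pro-$p$ completions, by
\cite[Thm.~2.6]{Lo} and~\cite{LS}. Apply Corollary~\ref{cor:fp} and
Proposition~\ref{prop:transfer}.
\end{proof}

For these quotients $K$, Corollary~\ref{cor:AR} computes the induced
filtration of any extension, whatever its monodromy. For instance,
$H\cap\gamma_{n+1}G=[G,H\cap\gamma_nG]$ for all $n\ge2$.

\begin{example}\label{ex:KT}
Let $T$ be the $2$-skeleton of the $3$-torus. By the finite version of the
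Kan--Thurston theorem~\cite{BDH}, there are a finite aspherical complex
$X$ and a homology equivalence $X\to T$. Put $K=\pi_1X$. The map
$K\to\Z^3$ is bijective on $\HH_1$ and $\HH_2$, so $K/\gamma_nK=\Z^3$ for
all $n\ge2$, by~\cite{St}. Hence $K$ is $1$-formal, $\gr(K)$ is
torsion-free and quadratic, and condition (a) holds. But $\HH_3(K)=0$
while $\HH_3(\Z^3)=\Z$, so condition (b) fails. Thus $K$ is not a
Falk--Randell group, either integrally or rationally.
\end{example}

\subsection{A guide to the literature}
For minimal presentations of pro-$p$ groups, the identity $R_*=R\tr2_*$
and its link with quadratic presentations were studied by Karagueuzian,
Labute and Min\'a\v c~\cite{KLM}, and in the $p$-restricted case
in~\cite{MPQT}. Example~\ref{ex:KT} shows that quadraticity does not imply
this identity for discrete groups. Proposition~\ref{prop:MV} is an
instance of the Mayer--Vietoris sequences of~\cite{BoG,DEG}, and the
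kernels in (a) form Dwyer's filtration~\cite{Dw}. Conditions like those of
Corollary~\ref{cor:fp} are known to govern the exactness of completion
functors~\cite{An,Lo}. Theorem~\ref{thm:quotients} may be read as a graded
counterpart of those results, together with a converse.

\section{Residual properties and braids}\label{sec:res}

\subsection{Unipotent monodromy}
Put $\gP_\infty(G)=\bigcap_n\gP_n(G)$. An action on a $\Lambda$-module is
\emph{unipotent} if it is trivial on the successive quotients of a finite
invariant filtration by submodules.

\begin{theorem}\label{thm:residual}
Let $H\inj G\surj K$ be an extension with $\gP_\infty(H)=1$ and
$\gP_\infty(K)=1$, such that $K$ acts unipotently on $\HH_1(H;\Lambda)$.
Then $\gP_\infty(G)$ lies in the center of $H$. It is trivial if
$\OO_n(K)=0$ for large $n$, in particular if $K$ is a Falk--Randell group.
\end{theorem}

\begin{proof}
For a split extension, these hypotheses give $\gP_\infty(G)=1$ by
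\cite[\S7]{DS}; type $[p]$ is covered by cofinality. Apply this to
$H\rtimes F'$, where $F'$ is a free group acting through a surjection
$F'\surj G$. The trace of $\gP_*(H\rtimes F')$ on $H$ is a $G$-series, so
the smallest $G$-series $N_*$ on $H$ has trivial intersection.

An element $x\in\gP_\infty(G)$ lies in $H$, and $[x,H]\subseteq N_{n+1}$
for all $n$ by \ref{F1}. So $x$ is central in $H$.

Suppose that $\OO_n(K)=0$ for $n\ge d$. The filtration
$n\mapsto N_{\lceil n/d\rceil}$ is a $G$-series, equal to $H$ in degrees
at most $d$. It therefore contains $H\tr d_*$, which is $H_*$ by
Corollary~\ref{cor:AR}. Hence $x=1$.
\end{proof}

\subsection{Pure braids on the projective plane}

\begin{corollary}
For every $n\ge1$, the group $P_n(\mathbb P^2)$ is residually a finite
$2$-group.
\end{corollary}

\begin{proof}
We work in type $(q)$ with $q=2$. The groups are finitely generated, so
their quotients by $\gP_k$ are finite $2$-groups, and it suffices to show
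that $\gP_\infty$ is trivial. By Van Buskirk~\cite{VB},
$P_1(\mathbb P^2)=\Z/2$, the group $P_2(\mathbb P^2)$ is quaternion of
order $8$, and for $n\ge3$ the Fadell--Neuwirth fibration gives an
extension
\[
\pi_1(S)\inj P_n(\mathbb P^2)\surj P_{n-1}(\mathbb P^2),
\]
where $S$ is $\mathbb P^2$ with $n-1$ punctures. The kernel is free of
rank $n-1\ge2$, so it is centerless and residually a finite $2$-group.

The monodromy acts on $\HH_1(S;\F_2)$ through homeomorphisms fixing each
puncture. As in \cite[\S8]{DS}, it fixes the mod $2$ classes of small
circles around the punctures. The quotient by their span is
$\HH_1(\mathbb P^2;\F_2)=\F_2$, so the action is unipotent. We conclude by
induction on $n$, using Theorem~\ref{thm:residual}.
\end{proof}

\end{document}
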